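\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Blow-up and periodic waves for the quintic NLS]{On blow-up and the strong instability of periodic waves for the quintic NLS on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing quintic non-linear Schr\"odinger equation on a circle of length $2T$. We prove a periodic counterpart of Glassey's theorem: every $H^1$ solution with mass $M$ and energy $E<-4M^3/(\pi^2T^2)$ blows up in finite time. No symmetry or concentration of the data is assumed. The plane waves show that the condition is optimal up to a constant factor.

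We then turn to the bell-shaped periodic waves and show that all of them are spectrally unstable. For the waves of long period, we determine the fate of every solution with the same mass and smaller energy. It is global or it blows up, according to whether its $L^6$ norm is below or above that of the wave. In particular, these waves are unstable by blow-up. In the corresponding range of masses, the optimal form of the energy criterion is $E<-M^3/(24T^2)$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the focusing quintic non-linear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
iu_t+u_{xx}+|u|^4u=0,\qquad x\in\T_T:=\R/2T\mathbb Z .
\end{equation}
The Cauchy problem is locally well-posed in $H^1(\T_T)$, and a solution has a finite lifespan only if its $H^1$ norm tends to infinity. In that case we say that it blows up. The mass, momentum and energy
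$$
M=\int_{-T}^T|u|^2dx,\qquad P=\Im\int_{-T}^T\bar uu_x\,dx,\qquad E=\int_{-T}^T\Big(\frac12|u_x|^2-\frac16|u|^6\Big)dx
$$
are conserved. For $u\neq0$ we shall also use the energy in the moving frame,
\begin{equation}\label{red}
\cE(u):=E-\frac{P^2}{2M}=\int_{-T}^T\Big(\frac12|u_x-iku|^2-\frac16|u|^6\Big)dx,\qquad k=\frac PM .
\end{equation}
Note that $E(|u|)\le\cE(u)\le E(u)$.

On the line, the basic facts about blow-up are classical. The soliton $Q(x)=3^{1/4}\sech^{1/2}(2x)$ has mass
$$
M_Q=\frac{\sqrt3\,\pi}{2},
$$
and solutions of smaller mass are global, \cite{We}. Solutions of negative energy blow up. This is due to Glassey \cite{Gl} for data of finite variance, and to Ogawa and Tsutsumi \cite{OT2} for all $H^1$ data. Consequently, the soliton is unstable by blow-up, \cite{We}, see also \cite{BC}.

On the circle there is no variance, and negative energy does not imply blow-up. Indeed, the plane waves are global and they satisfy
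\begin{equation}\label{plane}
\cE=-\frac{M^3}{24T^2}.
\end{equation}
Blow-up solutions do exist. Ogawa and Tsutsumi \cite{OT1} obtained them from data of negative energy which satisfy an additional concentration or symmetry hypothesis, see also Kavian \cite{Ka}. Solutions with a prescribed blow-up regime on bounded domains were constructed, starting from highly concentrated data, in \cite{BGT,PR}. As far as we know, no criterion for \eqref{nls} in terms of the conserved quantities alone has been available.

Hakkaev, Stanislavova and Stefanov \cite{HSS} raised the question of large data blow-up for two periodic $L^2$ critical models, the cubic derivative NLS and \eqref{nls}. They proposed to approach it through the solutions near the periodic waves, and they studied the spectral stability of those waves. See also \cite{AN} for earlier work on the waves of \eqref{nls}. For the derivative NLS, Bahouri and Perelman \cite{BP} have recently proved that all $H^1$ solutions on the circle are global. Here we treat the quintic NLS, where the answer is the opposite one. We give a general blow-up criterion, and we show that the long periodic waves lie on the boundary between global existence and blow-up.

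We begin with the waves.

\subsection{Description of the waves}
The function $e^{i\om t}\phi(x)$, with $\om>0$ and $\phi$ real, solves \eqref{nls} when
\begin{equation}\label{prof}
-\phi''+\om\phi-\phi^5=0 .
\end{equation}
This equation has the first integral
\begin{equation}\label{first}
\phi'^2=\om\phi^2-\frac13\phi^6-A .
\end{equation}

\begin{definition}
A function on $\T_T$ is bell-shaped if it is positive, even, non-constant, and non-increasing on $[0,T]$.
\end{definition}

\begin{proposition}\label{p:waves}
Equation \eqref{prof} has a bell-shaped solution on $\T_T$ if and only if $T\sqrt\om>\pi/2$. This solution $\phi_\om$ is unique and depends smoothly on $\om$. Moreover,
$$
\frac{d}{d\om}M(\phi_\om)<0,
$$
and $M(\phi_\om)$ decreases from $\pi$ to $M_Q$ as $T\sqrt\om$ increases from $\pi/2$ to $\infty$.
\end{proposition}

\begin{proof}
By \eqref{first}, $\rho=\phi^2$ oscillates between two positive roots of $\rho^3-3\om\rho+3A$. Write them as $\alpha(1\pm\ga)$, with $\alpha>0$ and $0<\ga<1$. The third root is $-2\alpha$, so
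\begin{equation}\label{par}
3\om=\alpha^2(3+\ga^2),\qquad 3A=2\alpha^3(1-\ga^2),
\end{equation}
and $\rho'^2=\frac43\rho\,\big(\alpha^2\ga^2-(\rho-\alpha)^2\big)(\rho+2\alpha)$. Substitute $\rho=\alpha(1+\ga\cos\theta)$, $0\le\theta\le\pi$. This gives
\begin{equation}\label{TM}
T\sqrt\om=\frac{\sqrt{3+\ga^2}}2\int_0^\pi p(\ga\cos\theta)\,d\theta,\qquad M(\phi)=\sqrt3\int_0^\pi q(\ga\cos\theta)\,d\theta,
\end{equation}
where
$$
p(t)=\frac1{\sqrt{(1+t)(3+t)}},\qquad q(t)=\sqrt{\frac{1+t}{3+t}} .
$$
Conversely, every $\ga$ which satisfies the first relation in \eqref{TM} produces a bell-shaped solution.

On $(-1,1)$ we have $p''>0$ and $q''<0$. For any smooth $h$,
$$
\frac d{d\ga}\int_0^\pi h(\ga\cos\theta)\,d\theta=\int_0^{\pi/2}\big(h'(\ga\cos\theta)-h'(-\ga\cos\theta)\big)\cos\theta\,d\theta .
$$
Hence $T\sqrt\om$ has a positive derivative in $\ga$, and $M$ has a negative one. The limits of $(T\sqrt\om,M)$ as $\ga\to0$ and as $\ga\to1$ are $(\pi/2,\pi)$ and $(\infty,M_Q)$.
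\end{proof}

Thus there is exactly one bell-shaped wave for each mass in $(M_Q,\pi)$. Up to a normalization of the equation, these are the non-vanishing waves of \cite[Theorem 2]{HSS}. The elliptic modulus used there is given by
\begin{equation}\label{kappa}
\kappa^2=\frac{4\ga}{(1+\ga)(3-\ga)} .
\end{equation}

\subsection{The linearized equation and the notions of instability}
Put $u=e^{i\om t}(\phi_\om+v_1+iv_2)$ in \eqref{nls} and keep the linear terms. Solutions proportional to $e^{\lambda t}$ satisfy
\begin{equation}\label{eig}
\cl_-v_2=\lambda v_1,\qquad -\cl_+v_1=\lambda v_2,
\end{equation}
where $\cl_+=-\partial_x^2+\om-5\phi_\om^4$ and $\cl_-=-\partial_x^2+\om-\phi_\om^4$ have domain $H^2(\T_T)$.

\begin{definition}
The wave $\phi_\om$ is spectrally unstable if \eqref{eig} has a non-trivial solution with $\Re\lambda>0$. It is unstable by blow-up if every $H^1(\T_T)$ neighborhood of $\phi_\om$ contains data whose solution blows up in finite positive time.
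\end{definition}

\subsection{Main results: general data}

\begin{theorem}\label{t:1}
Let $u_0\in H^1(\T_T)\setminus\{0\}$ satisfy
\begin{equation}\label{crit}
\cE(u_0)<-\frac{4}{\pi^2}\,\frac{M(u_0)^3}{T^2}.
\end{equation}
Then the solution of \eqref{nls} blows up in finite time, in both time directions. If $\Delta>0$ is the difference between the two sides of \eqref{crit}, the whole lifespan has length at most $T\sqrt{M(u_0)/(2\Delta)}$.
\end{theorem}

{\bf Remark:} Since $\cE\le E$, it is enough that $E(u_0)$ satisfy \eqref{crit}. By \eqref{plane}, the theorem is false, at every value of the mass, if $4/\pi^2$ is replaced by a constant smaller than $1/24$. So the power of $M$ is optimal, and the constant is within a factor $96/\pi^2<10$ of the best one.

Applying the theorem to $\lambda f$, and comparing the terms of order $\lambda^6$, we obtain the following.

\begin{corollary}\label{c:1}
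If $f\in H^1(\T_T)$ satisfies $\int|f|^6>\frac{24}{\pi^2T^2}\big(\int|f|^2\big)^3$, then the solution with data $\lambda f$ blows up for all large $\lambda$.
\end{corollary}

\subsection{Main results: periodic waves}
The first statement covers the whole family.

\begin{theorem}\label{t:2}
Let $\phi=\phi_\om$ be any bell-shaped wave.
\begin{enumerate}
\item The wave $\phi$ is spectrally unstable.
\item Let $u_0\in H^1(\T_T)$ satisfy
\begin{equation}\label{below}
M(u_0)=M(\phi),\qquad \cE(u_0)<E(\phi).
\end{equation}
Then $\|u(t)\|_{L^6}-\|\phi\|_{L^6}$ does not vanish during the lifespan of the solution. If it is negative, the solution is global and bounded in $H^1$.
\end{enumerate}
\end{theorem}

{\bf Remark:} In \cite{HSS}, these waves are shown to be stable whenever $\dpr{\cl_+^{-1}\phi}{\phi}<0$, and a numerical plot is read as saying that this happens for $\kappa<0.54$. By Proposition \ref{p:waves}, however,
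$$
\dpr{\cl_+^{-1}\phi}{\phi}=-\frac12\frac d{d\om}M(\phi_\om)>0
$$
along the whole family, so there is no such range. For small amplitudes, \eqref{TM} gives $M=\pi(1-\ga^2/12+O(\ga^4))$.

The next theorem settles the other alternative for the long waves.

\begin{theorem}\label{t:3}
There is a number $m_0\in(M_Q,\pi)$, independent of $T$, with the following property. Let $\phi$ be a bell-shaped wave with $M(\phi)<m_0$. If $u_0\in H^1(\T_T)$ satisfies \eqref{below} and $\|u_0\|_{L^6}>\|\phi\|_{L^6}$, then the solution blows up in finite time, in both time directions.
\end{theorem}

The condition $M(\phi_\om)<m_0$ says that $T\sqrt\om$ is large. The data need not be even or close to $\phi$.

\begin{corollary}\label{c:2}
Let $m_0$ be as in Theorem \ref{t:3}.
\begin{enumerate}
\item Every bell-shaped wave with $M(\phi)<m_0$ is unstable by blow-up. More precisely, suppose that $M_Q<M(\lambda\phi)<m_0$. Then the solution with data $\lambda\phi$ is global if $0<\lambda<1$, and it blows up if $\lambda>1$.
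\item Every solution with $M<m_0$ and $\cE<-M^3/(24T^2)$ blows up in both time directions. By \eqref{plane}, this criterion is optimal.
\end{enumerate}
\end{corollary}

{\bf Remark:} We do not compute $m_0$. We expect that Theorem \ref{t:3} holds for all masses below $\pi$, and that Theorem \ref{t:1} holds with the constant $1/24$ for all masses. We do not prove either statement.

Let us describe the method. As in \cite{OT1,OT2}, we use a variance which is cut off in some window, and we control the non-linear error by the smallness of the mass in that window. In those papers the window is fixed, and the hypotheses on the data keep the mass out of it. Here the window is placed, at each time, so as to maximize the virial functional. A maximum of convex functions is convex, so this costs nothing. On the other hand, maximality alone forces the mass in the window to be small. A static version of this observation is known in statistics: the density opposite to an intrinsic mean on the circle is at most the uniform density, \cite{HH}. For Theorem \ref{t:3} we need an estimate which becomes an equality at the wave. We obtain it by also adapting the shape of the window to the concentration of the solution. The invariant sets in Theorem \ref{t:2} are of the type introduced in \cite{PS,BC}.

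The paper is arranged as follows. Section \ref{s:2} contains the virial inequality, a weighted estimate and the variational description of the waves. Theorems \ref{t:1} and \ref{t:2} are proved in Sections \ref{s:3} and \ref{s:4}. In Section \ref{s:5} we describe the functions whose energy is below that of a long wave. In Section \ref{s:6} we choose the windows and prove Theorem \ref{t:3} and Corollary \ref{c:2}.

\section{Some preliminaries}\label{s:2}

Functions on $\T_T$ are identified with periodic functions on $\R$. We write $\|f\|_{H^1}^2=\int(|f'|^2+|f|^2)$.

\subsection{A virial inequality with a moving window}
A \emph{weight} is an even, non-negative, compactly supported Lipschitz function $w$ on $\R$ with $\int w=1$. Let $a_w$ be the $2T$-periodic solution of
$$
a_w''=\sum_{n\in\mathbb Z}w(\cdot+2nT)-\frac1{2T},\qquad a_w(T)=0 .
$$
Up to a constant, $a_w$ is the convolution of $w$ with the periodic extension of $-(T-|x|)^2/(4T)$, $|x|\le T$. Hence its oscillation is at most $T/4$. For real $f\in H^1(\T_T)$ and $z\in\R$, define
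\begin{eqnarray*}
G_w(f;z)&=&\int_{-T}^Ta_w(x-z)f^2\,dx,\qquad\qquad \Psi_w(f)=\max_zG_w(f;z),\\
J_w(f;z)&=&\int_\R\Big[w(x-z)\Big(2f'^2-\frac23f^6\Big)+w'(x-z)ff'\Big]dx .
\end{eqnarray*}
A point $z$ with $G_w(f;z)=\Psi_w(f)$ will be called \emph{optimal} for $f$.

For a wave, \eqref{prof} and \eqref{first} give $2\phi'^2-(\phi\phi')'-\frac23\phi^6=-A$. Integrating against $w$, and then over a period, we find
\begin{equation}\label{stress}
J_w(\phi;z)=-A\quad\text{for all }w\text{ and }z,\qquad\qquad E(\phi)=-\frac{TA}2 .
\end{equation}

Let $h$ be a continuous function. We say that $h''(t_1)\ge\delta$ \emph{in the barrier sense} if there is a $C^2$ function $V$, defined near $t_1$, with $V\le h$, $V(t_1)=h(t_1)$ and $V''(t_1)\ge\delta$.

\begin{lemma}\label{l:vir}
Let $u\neq0$ be an $H^1$ solution of \eqref{nls}, and put $h(t)=\Psi_w(|u(t)|)$. If $z$ is optimal for $|u(t_1)|$, then
$$
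h''(t_1)\ge2J_w(|u(t_1)|;z)-\frac4T\,\cE(u)
$$
in the barrier sense.
\end{lemma}

\begin{proof}
Let $\rho=|u|^2$, $j=\Im(\bar uu_x)$ and $\sigma=2|u_x|^2-\frac12\rho_{xx}-\frac23\rho^3$. The local conservation laws are $\rho_t+2j_x=0$ and $j_t+\sigma_x=0$. With $k=P/M$, put
$$
V(t)=\int_{-T}^Ta_w\big(x-z-2k(t-t_1)\big)\rho(t,x)\,dx .
$$
Then $V\le h$, with equality at $t_1$. We have $V'=2\int a_w'(j-k\rho)$, and
$$
V''=2\int a_w''\,(\sigma-4kj+2k^2\rho)=2\int\Big[a_w''\Big(2|u_x-iku|^2-\frac23\rho^3\Big)+\frac12a_w'''\rho_x\Big].
$$
The last expression is continuous on $H^1$. So the formula extends by approximation from smooth solutions and smooth weights to the present setting, and $V\in C^2$. By \eqref{red}, the constant part of $a_w''$ contributes $-4\cE/T$. The remaining part is at least $2J_w(|u|;z)$ at $t=t_1$, because $|u_x-iku|\ge\big||u|_x\big|$.
\end{proof}

\begin{lemma}\label{l:conv}
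Let $h$ be continuous and let $\delta>0$.
\begin{enumerate}
\item If $h''\ge\delta$ in the barrier sense at each point of an open interval, then $h-\delta t^2/2$ is convex there.
\item Suppose that $h$ is bounded on $[t_0,\infty)$, and that $h''(t)\ge\delta$ in the barrier sense at each $t>t_0$ with $h(t)>c$. Then $\limsup_{t\to\infty}h(t)\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then for some $\delta'<\delta$ and some affine function $\ell$, the function $h-\delta't^2/2-\ell$ has an interior local maximum. Then $V-\delta't^2/2-\ell$ has a local maximum at the same point, where $V$ is the barrier. This is impossible, since its second derivative is positive.

For (2), let $t_1>t_0$ and $h(t_1)>c$. By (1), there is a number $p$ such that
$$
h(t)\ge h(t_1)+p(t-t_1)+\frac\delta2(t-t_1)^2
$$
on the component of $\{h>c\}$ which contains $t_1$. On a side of $t_1$ where $p(t-t_1)\ge0$, this component cannot end at a point with $h=c$. Since $h$ is bounded, that side must be the left one, and $\delta(t_1-t_0)^2\le4\sup|h|$. So $h\le c$ for all large $t$.
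\end{proof}

\subsection{A weighted estimate}
For $R>0$ we use the weight
$$
w_R(x)=\frac{3}{2R^3}(R-|x|)_+^2 .
$$
The next lemma is a sharpened form of the weighted estimate in \cite{OT2}.

\begin{lemma}\label{l:tent}
If $\mu:=\int_{z-R}^{z+R}f^2\,dx\le M_Q$, then
$$
J_{w_R}(f;z)\ge-\frac{3\mu}{4R^3}.
$$
\end{lemma}

\begin{proof}
Take $z=0$, and assume first that $f>0$, with no restriction on $\mu$. On $[-R,R]$, put $\rho=f^2$, $H=R-|x|$ and $r=H\rho$. Since $H'^2=1$,
$$
2H^2f'^2+2HH'ff'=\frac{r'^2}{2\rho}-\frac\rho2 .
$$
Use $y=\int_{-R}^x\rho\in[0,\mu]$ as the independent variable. The function $r$ vanishes at $y=0$ and $y=\mu$, so Wirtinger's inequality gives
$$
\frac{2R^3}3J_{w_R}(f;0)=\int_0^\mu\Big(\frac12r_y^2-\frac23r^2\Big)dy-\frac\mu2\ \ge\ \Big(\frac{\pi^2}{2\mu^2}-\frac23\Big)\int_{-R}^RH^2\rho^3\,dx-\frac\mu2 .
$$
For general $f\not\equiv0$ on $[-R,R]$, apply this to $f_\epsilon=\sqrt{f^2+\epsilon}$. We have $|f_\epsilon'|\le|f'|$ and $f_\epsilon f_\epsilon'=ff'$, so the inequality passes to the limit $\epsilon\to0$. Finally, $\pi^2/(2\mu^2)\ge2/3$ exactly when $\mu\le M_Q$.
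\end{proof}

\subsection{Variational description of the waves}
Let $S_\om=E+\frac\om2M$. Put $\psi_\om=\om^{1/4}$ if $T\sqrt\om\le\pi/2$, and $\psi_\om=\phi_\om$ otherwise. Let $d(\om)=S_\om(\psi_\om)$. Since $\psi_\om$ is a critical point of $S_\om$,
\begin{equation}\label{d}
d'(\om)=\frac12M(\psi_\om),\qquad \int_{-T}^T\psi_\om^6\,dx=3d(\om).
\end{equation}
In particular, $\|\psi_\om\|_{L^6}$ is continuous and strictly increasing in $\om$, with range $(0,\infty)$.

\begin{proposition}\label{p:var}
If $f\in H^1(\T_T)$ is real and $\|f\|_{L^6}=\|\psi_\om\|_{L^6}$, then $S_\om(f)\ge d(\om)$.
\end{proposition}

\begin{proof}
We must show that $\psi_\om$ minimizes $\int(f'^2+\om f^2)/\|f\|_{L^6}^2$. A minimizer exists by compactness. By rearrangement, it may be taken non-negative, even and non-increasing on $[0,T]$. A multiple of it solves \eqref{prof}, and it is positive by uniqueness for the ODE. So this multiple is either $\om^{1/4}$ or $\phi_\om$. If $T\sqrt\om\le\pi/2$, only the constant is available. If $T\sqrt\om>\pi/2$, the constant is not a minimizer, because the second variation in the direction $\cos(\pi x/T)$ has the sign of $\pi^2/T^2-4\om$.
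\end{proof}

\section{The blow-up criterion: proof of Theorem \ref{t:1}}\label{s:3}

The main point is that an optimal window carries little mass, whatever the function is.

\begin{lemma}\label{l:opt}
Let $f\in H^1(\T_T)$ be real, with mean density $\bar\rho=M(f)/(2T)$. If $z$ is optimal for $f$ and the weight $w_R$, then
$$
\int_{z-R}^{z+R}f^2\,dx\le4R\bar\rho .
$$
\end{lemma}

\begin{proof}
Take $z=0$, and write $w=w_R$ and $G(s)=G_w(f;s)$. Then $G''(s)=\int_\R w(x-s)f^2\,dx-\bar\rho$. Since $G$ has a global maximum at $0$,
$$
0\ge G(2R)+G(-2R)-2G(0)=\int_\R(2R-|s|)_+G''(s)\,ds=\int_\R Kf^2\,dx-4R^2\bar\rho,
$$
where $K=(2R-|\cdot|)_+*w\ge0$. For $|x|\le R$ we have $K(x)=2R-\int|x-s|w(s)\,ds$. The last integral is convex in $x$ and equals $R$ at $x=\pm R$. So $K\ge R$ on $[-R,R]$, and the claim follows.
\end{proof}

Now let $u$ be as in Theorem \ref{t:1}. Put $\bar\rho=M/(2T)$ and choose
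$$
R=\frac{M_Q}{4\bar\rho},\qquad h(t)=\Psi_{w_R}(|u(t)|).
$$
By Lemma \ref{l:opt}, at every time an optimal window carries mass at most $M_Q$. Lemma \ref{l:tent} then gives
$$
J_{w_R}(|u(t)|;z)\ge-\frac{3M_Q}{4R^3}=-\frac{48\bar\rho^3}{M_Q^2}=-\frac{8M^3}{\pi^2T^3}.
$$
By Lemma \ref{l:vir},
$$
h''\ge-\frac{16M^3}{\pi^2T^3}-\frac4T\,\cE=\frac{4\Delta}T
$$
in the barrier sense, throughout the lifespan. On the other hand, the oscillation of $h$ is at most $MT/4$. If the solution exists on an interval $[t_-,t_+]$ of length $\tau$, Lemma \ref{l:conv} yields
$$
\frac{\Delta\tau^2}T\le h(t_-)+h(t_+)-2h\Big(\frac{t_-+t_+}2\Big)\le\frac{MT}2 .
$$
This proves Theorem \ref{t:1}.\qed

\section{Instability of the bell-shaped waves: proof of Theorem \ref{t:2}}\label{s:4}

\subsection{Spectral instability}
Given Proposition \ref{p:waves}, this is the argument of Vakhitov and Kolokolov \cite{VK}. We have $\cl_+\partial_\om\phi=-\phi$ and $\cl_+\phi=-4\phi^5$. Put $\beta=\dpr{\partial_\om\phi}{\phi}/M(\phi)$, which is negative, and $v=\partial_\om\phi-\beta\phi$. Then $v\perp\phi$, and
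$$
\dpr{\cl_+v}{v}=\beta M(\phi)-4\beta^2\int\phi^6\,dx<0 .
$$
Since $\cl_-\phi=0$ and $\phi>0$, the operator $\cl_-$ is positive and invertible on $\{\phi\}^\perp$. There $\dpr{\cl_-^{-1}v}{v}$ is comparable to $\|v\|_{H^{-1}}^2$. By interpolation and compactness, the infimum
$$
\inf_{0\ne v\perp\phi}\frac{\dpr{\cl_+v}{v}}{\dpr{\cl_-^{-1}v}{v}}
$$
is finite and attained at some $v_1$. It is negative, and we call it $-\lambda^2$ with $\lambda>0$. The Euler--Lagrange equation gives $\cl_-\cl_+v_1=-\lambda^2v_1$. So $v_1$ and $v_2=-\lambda^{-1}\cl_+v_1$ solve \eqref{eig}.

\subsection{The invariant sets}
Suppose that \eqref{below} holds and that $\|u(t)\|_{L^6}=\|\phi\|_{L^6}$ at some time. Proposition \ref{p:var} gives $S_\om(|u(t)|)\ge S_\om(\phi)$. The masses are equal, so $\cE(u)\ge E(|u(t)|)\ge E(\phi)$, a contradiction. If $\|u(t)\|_{L^6}$ stays below $\|\phi\|_{L^6}$, the conservation of $E$ and $M$ bounds the $H^1$ norm.\qed

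\section{Functions below the energy of a long wave}\label{s:5}

The scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves the mass and the form of the hypotheses of Theorem \ref{t:3}. So from now on $T=1$. For $L>\pi/2$, let $Q_L$ be the bell-shaped wave of frequency $1$ on $\T_L$. Then
$$
\phi_{L^2}(x)=L^{1/2}Q_L(Lx).
$$
Let $A(L)$ be the constant in \eqref{first} for $Q_L$, and let $S(L)=E(Q_L)+\frac12M(Q_L)$. The letters $c,C$ denote positive absolute constants.

\subsection{Asymptotics of the waves}

\begin{lemma}\label{l:asy}
We have $S'(L)=A(L)$. As $L\to\infty$, the following hold.
\begin{enumerate}
\item $A(L)=8\sqrt3\,e^{-2L}(1+o(1))$ and $A'(L)/A(L)\to-2$.
\item $Q_L(L+\xi)\le(1+o(1))\sqrt{A(L)}\cosh\xi$ for $|\xi|\le L$. Moreover, $Q_L(L+\xi)/\sqrt{A(L)}\to\cosh\xi$ in $C^1_{loc}$.
\item For $|x|\le L$, we have $|Q_L'(x)|\le Q_L(x)\le Ce^{-|x|}$ and $|Q_L(x)-Q(x)|\le Ce^{-cL}$.
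\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(L^2)=L^2S(L)$, so \eqref{d} gives $S+\frac L2S'=\frac12M(Q_L)$. By \eqref{stress}, $\frac12M(Q_L)=S+\frac L2A$. Hence $S'=A$.

The substitution $\tau=\tan(\theta/2)$ in \eqref{TM} gives
$$
L=\Big(\frac{3+\ga^2}{(1+\ga)(3-\ga)}\Big)^{1/2}K(\kappa),
$$
where $K$ is the complete elliptic integral of the first kind and $\kappa$ is given by \eqref{kappa}. As $\ga\to1$, we have $1-\kappa^2\sim1-\ga$ and $d\kappa/d\ga\to1/2$. Recall that $K=\frac12\log\frac{16}{1-\kappa^2}+o(1)$ and $dK/d\kappa\sim(1-\kappa^2)^{-1}$. Therefore
$$
1-\ga\sim16e^{-2L},\qquad \frac{dL}{d\ga}\sim\frac1{2(1-\ga)} .
$$
By \eqref{par} with $\om=1$, $A/(1-\ga)$ is smooth at $\ga=1$, where it equals $\sqrt3/2$. This proves (1).

Next, $Q_L(L)^2=A(1+o(1))$ by \eqref{first}, $Q_L'(L)=0$, and $Q_L''=Q_L-Q_L^5\le Q_L$. Comparison with $\cosh$ and continuous dependence give (2). The first claim in (3) follows from \eqref{first}, (1) and (2). Finally, $Q_L(0)-Q(0)=O(e^{-2L})$, so Gronwall's inequality gives $|Q_L-Q|\le Ce^{-2L}e^{C|x|}$. Together with the decay of both functions, this proves the second claim.
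\end{proof}

\subsection{A coercivity estimate}
We use two standard facts about $Q$. First, suppose that $F_n\ge0$ on $\R$, $\|F_n\|_{L^6}\to\|Q\|_{L^6}$ and $\|F_n\|_{H^1}\to\|Q\|_{H^1}$. Then $F_n$ is an optimizing sequence for the embedding $H^1(\R)\subset L^6(\R)$, and suitable translates of $F_n$ converge to $Q$ in $H^1(\R)$, \cite{Li}.

Second, $Q^4=3\sech^2(2x)$, so $-h''+h=\nu Q^4h$ is a P\"oschl--Teller problem. Its eigenvalues are $\nu=\frac13(2n+1)(2n+3)$, $n\ge0$, that is $1,5,\frac{35}3,\dots$ The first two eigenfunctions are $Q$ and $Q'$. Hence
\begin{equation}\label{PT}
\int_\R Q^4h^2\le\frac3{35}\|h\|_{H^1(\R)}^2\qquad\text{whenever}\qquad\int_\R Q^5h=\int_\R Q^4Q'h=0 .
\end{equation}

\begin{lemma}\label{l:coer}
There are $L_1,q_1>0$ with the following property. Let $L\ge L_1$, and let $0\le F\in H^1(\T_L)$ satisfy $\|F\|_{L^6}=\|Q_L\|_{L^6}$ and
$$
q:=E(F)+\frac12M(F)-S(L)\le q_1 .
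$$
Then, after a translation of $F$, we have $\|F-Q_L\|_{H^1}^2\le\frac{18}5q$.
\end{lemma}

\begin{proof}
Note that $q=\frac12(\|F\|_{H^1}^2-\|Q_L\|_{H^1}^2)$, and $q\ge0$ by Proposition \ref{p:var}. Suppose that the claim fails for a sequence $F_n$ with $L_n\to\infty$ and $q_n\to0$. Translate $F_n$ so that $g_n=F_n-Q_{L_n}$ has the smallest possible $H^1$ norm. Then $g_n\neq0$.

The norms $\|F_n\|_{H^1}$ are bounded, so there is a unit interval on which $F_n$ has $H^1$ norm $O(L_n^{-1/2})$. Cutting $F_n$ off there, we obtain functions on $\R$ to which the first fact applies. With Lemma \ref{l:asy}, this shows that $\|g_n\|_{H^1}\to0$.

We drop the index $n$. The equality of the $L^6$ norms gives
$$
6\int Q_L^5g+15\int Q_L^4g^2=O(\|g\|_{H^1}^3).
$$
Since $-Q_L''+Q_L=Q_L^5$, it follows that
$$
q=\int Q_L^5g+\frac12\|g\|_{H^1}^2=\frac12\|g\|_{H^1}^2-\frac52\int Q_L^4g^2+O(\|g\|_{H^1}^3).
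$$
The choice of the translation makes $g$ orthogonal to $Q_L'$ in $H^1$, which means that $\int Q_L^4Q_L'g=0$.

Along a subsequence, $g_n/\|g_n\|_{H^1}$ converges locally uniformly to some $h$ with $\|h\|_{H^1(\R)}\le1$. By Lemma \ref{l:asy}(3), we may pass to the limit in the integrals above. So $h$ satisfies the conditions in \eqref{PT}, and
$$
\lim_n\frac{q_n}{\|g_n\|_{H^1}^2}=\frac12-\frac52\int Q^4h^2\ge\frac27>\frac5{18}.
$$
This is a contradiction.
\end{proof}

\subsection{The region beyond the wave}
Let $\phi=\phi_{L_*^2}$, with $L_*$ large. Below, $o(1)$ refers to $L_*\to\infty$. Put $A_*=A(L_*)$ and $m=M(\phi)$. By \eqref{stress},
\begin{equation}\label{Estar}
E(\phi)=L_*^2\Big(S(L_*)-\frac m2\Big)=-\frac12L_*^3A_* .
\end{equation}
Define
$$
\cK=\big\{0\le f\in H^1(\T_1):\ M(f)=m,\ \ E(f)<E(\phi),\ \ \|f\|_{L^6}>\|\phi\|_{L^6}\big\}.
$$
For $f\in\cK$, let $L=L(f)>L_*$ be the unique number with $\|f\|_{L^6}=\|\phi_{L^2}\|_{L^6}$. We write
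$$
s=L-L_*,\qquad D(s)=2s-1+e^{-2s}.
$$

\begin{proposition}\label{p:dec}
If $L_*$ is large, then every $f\in\cK$ has a translate of the form
\begin{equation}\label{dec}
f(x)=L^{1/2}(Q_L+g)(Lx),\qquad\|g\|_{H^1(\T_L)}^2\le2A_*\min\big(D(s),L_*\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $F(x)=L^{-1/2}f(x/L)$. By \eqref{Estar} and $S'=A$, the number $q$ in Lemma \ref{l:coer} satisfies
$$
q=\frac{E(f)}{L^2}+\frac m2-S(L)<\frac{L_*A_*}2\Big(1-\frac{L_*^2}{L^2}\Big)-\int_{L_*}^LA(\ell)\,d\ell .
$$
In particular, $q\le\frac12L_*A_*=o(1)$, so the lemma applies. Moreover, $1-L_*^2/L^2\le2s/L_*$. By Lemma \ref{l:asy}(1),
$$
q\le\int_0^s\big(A_*-A(L_*+\tau)\big)d\tau\le(1+o(1))A_*\int_0^s(1-e^{-2\tau})\,d\tau=(1+o(1))\frac{A_*}2D(s),
$$
uniformly in $s$. The claim follows from Lemma \ref{l:coer}.
\end{proof}

We call a weight \emph{admissible} if it is non-increasing on $[0,\infty)$ and supported in $[-\frac35,\frac35]$. The next lemma says that all admissible weights give almost the same functional, which measures $L(f)$. It also says that the optimal window is opposite to the peak of $f$. Put $\Sigma=\frac14\int_\R x^2Q^2dx$.

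\begin{lemma}\label{l:cent}
Let $L_*$ be large, let $w$ be admissible, and let $f\in\cK$ be as in \eqref{dec}. Then
$$
\Big|\Psi_w(f)+\frac{\Sigma}{L^2}\Big|\le Ce^{-cL_*},
$$
and every optimal $z\in[0,2)$ satisfies $|z-1|\le Ce^{-cL_*}$.
\end{lemma}

\begin{proof}
On $[0,1]$ we have $a_w'(x)=\int_0^xw-\frac x2$. This is non-negative because $w$ is non-increasing, and it equals $\frac12(1-x)$ for $x\ge\frac35$. Hence $b(x)=-4a_w(x+1)$ is even, non-decreasing on $[0,1]$, bounded by $1$, and equal to $x^2$ for $|x|\le\frac25$. We have $-4G_w(f;1+y)=\int b(x-y)f^2dx$.

By \eqref{dec} and Lemma \ref{l:asy}, up to errors $O(e^{-cL_*})$,
$$
\int_{\frac1{10}\le|x|\le1}f^2=0,\qquad\int_{-1}^1xf^2=0,\qquad\int_{-1}^1x^2f^2=\frac{4\Sigma}{L^2}.
$$
So for $|y|\le\frac15$,
$$
-4G_w(f;1+y)=my^2+\frac{4\Sigma}{L^2}+O(e^{-cL_*}).
$$
For $\frac15\le|y|\le1$, the left side is at least $m/200$. Both claims follow.
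\end{proof}

\section{Blow-up beyond the long waves}\label{s:6}

In view of Lemma \ref{l:vir} and \eqref{Estar}, we need the bound $J_w\ge-L_*^3A_*$. By \eqref{stress}, this is an equality at the wave. We prove it with a weight that depends on the size of $L(f)$.

\subsection{An estimate near the minimum of the wave}
Near its minimum, a long wave is close to a multiple of $\cosh\xi$. The quadratic part of $J_w$ is given by the form
$$
B_w(f,g)=\int_\R\Big(2wf'g'+\frac12w'(fg)'\Big)d\xi .
$$

\begin{lemma}\label{l:neck}
Let $W=\frac12\sech^2\xi$. For real $g\in H^1(\R)$,
$$
|B_W(\cosh,g)|\le\frac1{\sqrt6}\|g\|_{H^1},\qquad B_W(g,g)\ge-\frac16\|g\|_{H^1}^2 .
$$
\end{lemma}

\begin{proof}
Write $g=h\cosh\xi$ and $\bar h=\int Wh$. Direct computation gives
$$
\int h'^2\cosh^2\xi=\|g\|_{H^1}^2,\qquad B_W(\cosh,g)=\frac12\int h'\tanh\xi=-\bar h,\qquad B_W(g,g)=\int h'^2-\int Wh^2 .
$$
Since $\int\tanh^2\xi\sech^2\xi=\frac23$, the Cauchy--Schwarz inequality gives $\bar h^2\le\frac16\|g\|_{H^1}^2$. This is the first claim. Next, $|h(\xi)-h(0)|^2\le|\xi|\,\big|\int_0^\xi h'^2\big|$ and $\int_0^\infty\xi W=\frac12\log2<1$. As $\int W=1$,
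$$
\int Wh^2-\bar h^2\le\int W\big(h-h(0)\big)^2\le\int h'^2 .
$$
So $B_W(g,g)\ge-\bar h^2$, which gives the second claim.
\end{proof}

\subsection{The choice of the weight}

\begin{proposition}\label{p:key}
There are $\eta\in(0,\frac12)$ and $L_0$ with the following property. For $L_*\ge L_0$ and $\Lambda\in[L_*,2L_*]$, there is an admissible weight $w$ such that
\begin{equation}\label{key}
J_w(f;z)\ge-L_*^3A_*
\end{equation}
for every $f\in\cK$ with $|L(f)-\Lambda|\le\eta$ and every optimal $z$. If $\Lambda=2L_*$, this holds for every $f\in\cK$ with $L(f)\ge\Lambda-\eta$.
\end{proposition}

\begin{proof}
We choose $\eta$ small first, and then $L_*$ large. We may assume \eqref{dec}, so that $|z-1|\le Ce^{-cL_*}$ by Lemma \ref{l:cent}. Let $\xi=L(x-1)$ be the rescaled distance from the minimum of the wave, and put $s_0=\Lambda-L_*$.

\medskip
\emph{Case 1: $0\le s_0<1$.} Here $0<s\le1+\eta$. We first record that
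\begin{equation}\label{elem}
e^{-s}+\sqrt{D(s)/3}\le1-c_1s\qquad\text{for }0\le s\le1+\eta,
\end{equation}
with some $c_1>0$, if $\eta$ is small. Indeed, the function
$$
N(s)=3(1-e^{-s})^2-D(s)=4-2s-6e^{-s}+2e^{-2s}
$$
has derivative $2(1-e^{-s})(2e^{-s}-1)$, so it first increases and then decreases. Also $N(s)\sim s^2$ as $s\to0$, and $N(1)>0.06$. Hence $N(s)\ge cs^2$ on $[0,1+\eta]$, which implies \eqref{elem}.

Let $\epsilon>0$ be a small number, depending only on $c_1$. Multiply $W$ by a smooth, even cut-off which is non-increasing on $[0,\infty)$, and normalize the integral to $1$. If the cut-off is wide enough, the resulting weight $W_1$ satisfies
$$
|B_{W_1}(\cosh,g)-B_W(\cosh,g)|\le\epsilon\|g\|_{H^1},\qquad|B_{W_1}(g,g)-B_W(g,g)|\le\epsilon\|g\|_{H^1}^2
$$
on $H^1(\R)$. This uses only that $W\cosh\xi$ and $W'\cosh\xi$ are in $L^2$. We fix $W_1$ and take $w(x)=L_*W_1(L_*x)$, which is admissible for large $L_*$.

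In the variable $\xi$, the function $w(x-z)$ becomes $L\tilde w(\xi)$, where $\int\tilde w=1$. Since $L/L_*\to1$ and $L|z-1|\to0$, the function $\tilde w$ is supported in a fixed interval and $\tilde w-W_1=o(1)$ in $C^1$. Regard $Q_L$ and $g$ as functions of $\xi$, and write $A=A(L)$. By scaling and \eqref{stress},
$$
L^{-3}J_w(f;z)=-A+2B_{\tilde w}(Q_L,g)+B_{\tilde w}(g,g)-\frac23\int\tilde w\big((Q_L+g)^6-Q_L^6\big).
$$
By \eqref{dec}, $\|g\|_{H^1}\le Cs\sqrt{A_*}$. By Lemma \ref{l:asy}(2), $Q_L=\sqrt A(\cosh\xi+o(1))$ in $C^1$ on the support of $\tilde w$. So the last integral is $o(1)\,sA_*$.

Multiplying $g$ by a cut-off at scale $L$, we may regard it as an element of $H^1(\R)$. This increases its norm by a factor of at most $1+o(1)$. Lemma \ref{l:neck} now gives
$$
L^{-3}J_w(f;z)\ge-\Big(\sqrt A+\frac{\|g\|_{H^1}}{\sqrt6}\Big)^2-\big(C\epsilon+o(1)\big)sA_* .
$$
By Lemma \ref{l:asy}(1), $\sqrt A\le\sqrt{A_*}\,(e^{-s}+o(1)s)$. Using \eqref{dec} and \eqref{elem}, we obtain
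$$
J_w(f;z)\ge-L_*^3A_*\Big(1+\frac s{L_*}\Big)^3\big(1-c_1s+C\epsilon s+o(1)s\big).
$$
This implies \eqref{key} when $C\epsilon\le c_1/2$ and $L_*$ is large.

\medskip
\emph{Case 2: $1\le s_0<L_*$.} Take $w=w_R$ with $R=(s_0+1)/\Lambda$. Then $R\le\frac35$, so $w$ is admissible. In the variable $\xi$, the window $|x-z|\le R$ is contained in $|\xi|\le s_0+1+2\eta$. Let $\mu$ be the mass of $f$ in the window. We use $(Q_L+g)^2\le2Q_L^2+2g^2$, Lemma \ref{l:asy}, \eqref{dec} and
$$
2\int_{-r}^r\cosh^2\xi\,d\xi\le2r+\frac12e^{2r}.
$$
Uniformly in $s_0\ge1$, these give
\begin{eqnarray*}
\frac\mu{A_*}&\le&2(s_0+1)e^{-2s_0}+\frac{e^2}2+4D(s_0)+C\eta+o(1)\\
&=&8s_0-4+\frac{e^2}2+(2s_0+6)e^{-2s_0}+C\eta+o(1)\ \le\ 8s_0+0.8+C\eta+o(1).
\end{eqnarray*}
Hence $\mu\le9s_0A_*$ for small $\eta$ and large $L_*$. In particular $\mu\le M_Q$, and Lemma \ref{l:tent} gives
$$
J_w(f;z)\ge-L_*^3A_*\cdot\frac{27s_0}{4(s_0+1)^3}\Big(1+\frac{s_0}{L_*}\Big)^3 .
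$$
If $s_0\le L_*/20$, the factor after the dot is at most $\frac{27}{32}(1.05)^3<1$. If $s_0\ge L_*/20$, it is at most $54/s_0^2<1$. This proves \eqref{key}.

\medskip
\emph{Case 3: $\Lambda=2L_*$ and $L\ge2L_*-1$.} Take $w=w_{1/2}$. The distance from the window to the peak of the wave is at least $\frac12-\frac1{L_*}$. By Lemma \ref{l:asy} and \eqref{dec}, the mass in the window satisfies
$$
\mu\le Ce^{-L(1-2/L_*)}+4L_*A_*\le CL_*A_* .
$$
Lemma \ref{l:tent} gives $J_w(f;z)\ge-6\mu\ge-CL_*A_*$. This implies \eqref{key} for large $L_*$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:3}}
Take $L_0$ large, and put $m_0=M(Q_{L_0})$. By Proposition \ref{p:waves}, $M(\phi)<m_0$ means that $L_*>L_0$. Since $\bar u(-t)$ is also a solution, it suffices to consider positive times. Suppose that $u$ exists for all $t\ge0$.

By Theorem \ref{t:2} and $E(|u|)\le\cE(u)$, we have $|u(t)|\in\cK$ for all $t$. Put $L(t)=L(|u(t)|)$ and
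$$
\Lambda=\min\Big(\limsup_{t\to\infty}L(t),\ 2L_*\Big).
$$
Let $w$ be the weight which Proposition \ref{p:key} provides for this $\Lambda$, and let $h(t)=\Psi_w(|u(t)|)$. This function is continuous and bounded. If $\Lambda<2L_*$, choose $t_0$ so that $L(t)\le\Lambda+\eta$ for $t\ge t_0$. If $\Lambda=2L_*$, put $t_0=0$. Set
$$
h_0=-\frac{\Sigma}{(\Lambda-\eta/2)^2}.
$$

The values of $\Sigma/L^2$ at $L=\Lambda-\eta$, $\Lambda-\eta/2$ and $\Lambda$ are separated by at least $c\eta L_*^{-3}$. This is much larger than the error in Lemma \ref{l:cent}. Therefore
\begin{equation}\label{lim}
\limsup_{t\to\infty}h(t)>h_0,
\end{equation}
and $h(t)>h_0$ implies $L(t)\ge\Lambda-\eta$.

Thus Proposition \ref{p:key} applies at every $t>t_0$ with $h(t)>h_0$. At such times, Lemma \ref{l:vir} and \eqref{Estar} give
$$
h''(t)\ge-2L_*^3A_*-4\cE(u_0)=4\big(E(\phi)-\cE(u_0)\big)>0
$$
in the barrier sense. By Lemma \ref{l:conv}(2), $\limsup_{t\to\infty}h(t)\le h_0$. This contradicts \eqref{lim}.\qed

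\subsection{Proof of Corollary \ref{c:2}}
(1) Let $\phi=\phi_\om$ and $\lambda\neq1$. Let $\tilde\phi=\phi_{\tilde\om}$ be the wave with the same mass as $\lambda\phi$. The function $\lambda\mapsto S_\om(\lambda\phi)$, $\lambda>0$, has a strict maximum at $\lambda=1$. By \eqref{d} and Proposition \ref{p:waves}, $d$ is concave on the range of the bell-shaped waves. Hence
$$
S_\om(\lambda\phi)<d(\om)\le d(\tilde\om)+(\om-\tilde\om)d'(\tilde\om)=S_\om(\tilde\phi),
$$
so that $E(\lambda\phi)<E(\tilde\phi)$.

If $\lambda>1$, then $\tilde\om<\om$. So $\|\lambda\phi\|_{L^6}>\|\phi\|_{L^6}>\|\tilde\phi\|_{L^6}$, and Theorem \ref{t:3} applies. If $\lambda<1$, these inequalities are reversed, and Theorem \ref{t:2} applies.

(2) Let $M=M(u_0)<m_0$, and put $H(\om)=d(\om)-\om M/2$. The constant of mass $M$ is $\psi_{\om_c}$, where $\om_c=(M/2T)^2$, and $H(\om_c)=-M^3/(24T^2)$. If $M>M_Q$, let $\om_*$ be the frequency of the bell-shaped wave of mass $M$. Otherwise put $\om_*=\infty$. By \eqref{d} and Proposition \ref{p:waves}, $H$ is increasing on $[\om_c,\om_*)$.

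Choose $\om$ with $\|\psi_\om\|_{L^6}=\|u_0\|_{L^6}$. H\"older's inequality gives $\om\ge\om_c$. By Proposition \ref{p:var} and the hypothesis,
$$
H(\om)\le E(|u_0|)\le\cE(u_0)<H(\om_c).
$$
So $\om_*$ is finite and $\om>\om_*$, that is, $\|u_0\|_{L^6}>\|\phi_{\om_*}\|_{L^6}$. Also $\cE(u_0)<H(\om_c)<H(\om_*)=E(\phi_{\om_*})$. Theorem \ref{t:3} applies.\qed

\end{document}
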